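\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Ga}{\mathcal G}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\def\a{\alpha}
\def\s{\sigma}
\def\e{\varepsilon}

\begin{document}

\title[Dunkl potential operators]{Potential operators associated with arbitrary root systems
and multiplicities of either sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nowak and Stempak characterized the two power-weight $L^p-L^q$ bounds for Riesz potentials of the
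Hankel and Hankel-Dunkl transforms in dimension one. We obtain such a characterization for every root
system and every real multiplicity function whose Dunkl measure is locally finite. It covers all
$1\le p,q\le\infty$ and all weights that are products of powers of distances to linear subspaces.
For $1<p\le q<\infty$ we also characterize the admissible pairs of $A_\infty$ weights. Arbitrary pairs of
weights are characterized when the multiplicity is non-negative, or one weight is reflection invariant,
or the dimension is one. In dimension one the potential kernel turns out to be positive for negative
multiplicities too; in higher dimensions it may change sign.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Stein and Weiss \cite{SW} gives conditions on two power weights under which the Euclidean
Riesz potential satisfies an $L^p-L^q$ estimate. Nowak and Stempak \cite[Theorems 2.5 and 2.15]{NS} found
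the exact conditions, for all $1\le p,q\le\infty$, for the Riesz potentials of the modified Hankel
transform and of the Hankel-Dunkl transform. The latter is the Dunkl transform for the group
$\mathbb Z_2$ acting on the line. Their result includes every multiplicity $k>-1/2$, that is,
every multiplicity for which the underlying measure is locally finite.

For other reflection groups the results known to us concern $k\ge0$. The unweighted estimates are due to
Thangavelu and Xu \cite{TX} and to Hassani, Mustapha and Sifi \cite{HMS}. Gorbachev, Ivanov and Tikhonov
\cite{GIT} proved that the Stein-Weiss conditions are sufficient for radial power weights, and found the
best constant when $p=q$. Radial piecewise power weights were studied in \cite{GI}, and further sufficient
conditions can be found in \cite{AR,MP}. Recently Guo, Li, Wick and Wu \cite{GLWW} proved a two-weight
$L^2$ testing theorem for a related operator, the Dunkl-Poisson integral.

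Our main result, Theorem \ref{thm:main}, extends the characterization of \cite{NS} to all root systems
and to all real multiplicities with a locally finite measure. The weights are arbitrary products of powers
of distances to linear subspaces, with no symmetry assumed. The conditions are finitely many explicit
inequalities, which involve the number of reflections needed to move one subspace onto another.
Even for radial weights and $k>0$ the range obtained is larger than in \cite{GIT}, see Corollary
\ref{cor:rad}. Theorem \ref{thm:Ainf} treats all pairs of $A_\infty$ weights in the same generality.
Theorem \ref{thm:gen} treats arbitrary weights under a mild alternative, which is always satisfied in the
settings of \cite{NS}. Proposition \ref{pro:fail} shows that this alternative cannot be dropped. We have no
criterion for arbitrary weights in the case that it excludes.

For $k>0$, Gaussian bounds for the heat kernel were proved in \cite{ADH}, and two-sided bounds in terms of
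chains of reflections were found by Dziuba\'nski and Hejna \cite{DH}. We borrow from \cite{DH} the form of
the majorant and the idea of iterating the identity \eqref{rec} below. The proofs in these papers rely on
positivity, which fails when $k$ takes negative values. We replace it by an argument with holomorphic
functions for the upper bounds, and by positive definiteness for the lower bounds.
The use of differential inequalities for the Dunkl kernel goes back to de Jeu \cite{J}; see also \cite{L}.
For positive operators we rely on the dyadic two-weight theorems of \cite{LSU,T}, and we split our
operator into finitely many scalar ones in the spirit of \cite{GLWW}.

Section \ref{sec:prel} contains the definitions and the statements. The kernel is studied in Section
\ref{sec:esti}, and the weighted inequalities are proved in Section \ref{sec:LpLq}.

\subsection*{Notation}
The symbols $\lesssim$, $\simeq$ and $O(\cdot)$ hide constants that depend only on the fixed parameters.
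The letters $c,C$ denote positive constants whose values may change. The dot product is extended
bilinearly to $\C^d$, while $|\cdot|$ is the Hermitian norm. The distance from $x$ to a subspace $L$ is
$\delta_L(x)$, and $\|\cdot\|_p$ is the norm of $L^p(dw)$, with the measure $w$ defined below.

\section{Preliminaries and statement of results}\label{sec:prel}

Let $R\subset\R^d$ be a reduced root system of unit vectors. It may be empty and need not span $\R^d$.
Let $R_+$ be a positive subsystem, $s_\a$ the reflection in the mirror $\a^\perp$, and $G$ the group
generated by these reflections. Let $k$ be a real $G$-invariant function on $R$. After removing some roots we may
assume that $k$ has no zeros. Put
$$
dw(x)=w(x)\,dx=\prod_{\a\in R_+}|\a\cdot x|^{2k(\a)}\,dx,\qquad N=d+2\sum_{\a\in R_+}k(\a).
$$
We call $k$ \emph{admissible} if this measure is locally finite. The Dunkl operators are
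$$
T_\xi f(x)=\partial_\xi f(x)+\sum_{\a\in R_+}k(\a)\,\a\cdot\xi\,\frac{f(x)-f(s_\a x)}{\a\cdot x},
$$
and $\Delta_k=\sum_jT_{e_j}^2$. The Dunkl kernel $E_k$ is the entire solution of
$T_\xi E_k(\cdot,y)=(\xi\cdot y)E_k(\cdot,y)$, $E_k(0,y)=1$. It exists for all admissible $k$, see Lemma
\ref{lem:cont}. With $c_k=\int e^{-|x|^2/2}dw(x)$, the heat kernel, the potential kernel and the potential
operator are
\begin{gather*}
W_t(x,y)=c_k^{-1}(2t)^{-N/2}\exp\Big(-\frac{x\cdot x+y\cdot y}{4t}\Big)E_k\Big(\frac x{2t},y\Big),\\
K^\s(x,y)=\frac1{\Gamma(\s)}\int_0^\infty W_t(x,y)\,t^{\s-1}dt,\qquad
I^\s f(x)=\int_{\R^d}K^\s(x,y)f(y)\,dw(y).
\end{gather*}
The domain $\Dom I^\s$ consists of those $f$ for which the last integral converges absolutely a.e.
\emph{From now on $k$ is admissible and $0<\s<N/2$.} For larger $\s$ the integral defining $K^\s$ diverges.
If $d=1$ and $k=\lambda+1/2$, then $I^\s$ is the Hankel-Dunkl potential of order $\lambda>-1$ from
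\cite{NS}, and its restriction to even functions is the modified Hankel potential.

\subsection{The potential kernel}
Let
$$
\delta(x,y)=\min_{g\in G}|x-gy|,\qquad V(x,r)=r^d\prod_{\a\in R_+}(|\a\cdot x|+r)^{2k(\a)}.
$$
A \emph{walk} of length $m$ is a sequence $\pi=(g_0,\dots,g_m)$ in $G$ such that, for each $j<m$, either
$g_{j+1}=g_j$ or $g_{j+1}=s_{\a_j}g_j$ with $\a_j\in R_+$. A \emph{path} is a walk without repetitions. Put
$$
\theta_g(x,r)=\Big(1+\frac{|x-gx|}r\Big)^{-2},\qquad \Lambda_g(x,r)=\max_\pi\prod_j\theta_{g_j}(x,r),
$$
where $\pi$ runs over the walks, or equivalently the paths, from $g$ to $\id$. Finally, let
$$
\phi_g(x,r)=\frac{r^{2\s}\Lambda_g(x,r)}{V(x,r)},\qquad \Phi_g(x,r)=\int_r^\infty\phi_g(x,s)\frac{ds}s,\qquad
\widetilde K(x,y)=\sum_{g\in G}\Phi_g(x,|gx-y|).
$$

\begin{thm}\label{thm:ker}
The following estimates hold uniformly in $x,y$ with $\delta(x,y)>0$.
\begin{itemize}
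\item[(i)] $|K^\s(x,y)|\lesssim\widetilde K(x,y)$.
\item[(ii)] $\sum_gK^\s(x,gy)\simeq\sum_g\widetilde K(x,gy)\simeq\Phi_{\id}(x,\delta(x,y))$.
\item[(iii)] If $k>0$ or $d=1$, then $K^\s(x,y)\simeq\widetilde K(x,y)$.
\end{itemize}
\end{thm}

For $d=1$ part (iii) says that $K^\s(x,y)\simeq\Phi_{\id}(x,|x-y|)$ for all $k>-1/2$. This is the
estimate of \cite[Theorem 2.14]{NS}, proved there for $k\ge0$. For $k<0$ it was suggested in \cite{NS}
that $K^\s$ changes sign, as the heat kernel does. We see that this is not so.

\subsection{Power weights}
We study the estimate
\begin{equation}\label{main}
\|vI^\s f\|_q\lesssim\|uf\|_p .
\end{equation}
It is understood to include the absolute convergence of $I^\s f$ a.e.\ on $\{v>0\}$ whenever the
right-hand side is finite.

Fix a finite $G$-invariant family $\F$ of linear subspaces of $\R^d$ that is closed under intersections
and contains $\{0\}$ and the fixed space $\Fix g$ of every $g\in G$. Any finite set of subspaces is
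contained in such a family. Let $\F^*=\F\setminus\{\R^d\}$. For arbitrary real exponents $a_M,b_M$ consider
\begin{equation}\label{uv}
u=\prod_{M\in\F^*}\delta_M^{\,a_M},\qquad v=\prod_{M\in\F^*}\delta_M^{-b_M}.
\end{equation}
For $L\in\F$ let $a(L)$ and $b(L)$ be the sums of $a_M$ and of $b_M$ over all $M\in\F^*$ containing $L$. Put
$$
D(L)=d+2\sum_{\a\in R_+,\ \a\perp L}k(\a),\qquad n(L)=D(L)-\dim L .
$$
Let $G_L$ be the pointwise stabilizer of $L$, and let $\ell(L,g)$ be the least length of a walk from $g$ to
$G_L$. This is the least number of reflections whose product agrees with $g$ on $L$. Define
\begin{gather*}
\sA(L)=\frac{n(L)}{p'}-a(L),\qquad \sB(L)=\frac{n(L)}q-b(L),\\
\sE(L,g)=2\s+2\ell(L,g)-a(gL)-b(L)-D(L)\Big(\frac1p-\frac1q\Big).
\end{gather*}

One more notion is needed at the endpoints. For a path $\pi$ of length $m$ set
$$
\varkappa_\pi(z)=\prod_{j=0}^{m-1}\frac{4k(\a_j)}{|z-g_jz|^2}.
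$$
Let $\varkappa_{L,g}$ be the sum of $\varkappa_\pi$ over the paths of length $\ell(L,g)$ from $g$ to $G_L$.
This is a rational function on $L$. We call $(L,g)$ \emph{resonant} if it vanishes identically.
Resonance is impossible if $g\in G_L$ or if $k$ has constant sign, but it does occur. In type $B_3$, let $k_1$
and $k_2$ be the multiplicities of the sign changes and of the transpositions, let $L=\R z$ with $z=(1,1,0)$,
and let $gz=(-1,0,1)$. Then $\ell(L,g)=2$ and $\varkappa_{L,g}(z)=k_2(2k_1+3k_2)$.

\begin{thm}\label{thm:main}
Let $1\le p,q\le\infty$ and let $u,v$ be given by \eqref{uv}.
\begin{itemize}
\item[(i)] Every $f$ with $uf\in L^p(dw)$ belongs to $\Dom I^\s$ if and only if condition (c) below holds and
$a(\{0\})>2\s-N/p$ \ ($\ge$ when $p=1$).
\item[(ii)] The estimate \eqref{main} holds if and only if
\begin{itemize}
\item[(a)] $p\le q$,
\item[(b)] $\frac1q=\frac1p+\frac{a(\{0\})+b(\{0\})-2\s}N$,
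\item[(c)] $\sA(L)>0$ for all $L\in\F^*$ \ ($\ge$ when $p=1$),
\item[(d)] $\sB(L)>0$ for all $L\in\F^*$ \ ($\ge$ when $q=\infty$),
\item[(e)] $\sE(L,g)\ge0$ for all $L\in\F$ and $g\in G$,
\item[(f)] if $p=1$ or $q=\infty$, then for all non-resonant pairs $(L,g)\in\F\times G$
$$
\sE(L,g)+\chi_{\{p=1\}}\sA(gL)+\chi_{\{q=\infty\}}\sB(L)>0 .
$$
\end{itemize}
\end{itemize}
\end{thm}

Condition (b) means that $\sE(\{0\},g)=0$. For radial weights we have $a(L)=b(L)=0$ when $L\ne\{0\}$, and it
is enough to check (e) and (f) for $g=\id$. This gives the following statement, in which
$$
D_*=\max_{x\ne0}\Big(d+2\sum_{\a\in R_+,\ \a\cdot x=0}k(\a)\Big).
$$

\begin{cor}\label{cor:rad}
Let $1\le p,q\le\infty$. The estimate $\||x|^{-b}I^\s f\|_q\lesssim\||x|^af\|_p$ holds if and only if
\begin{itemize}
\item[(a)] $p\le q$,
\item[(b)] $\frac1q=\frac1p+\frac{a+b-2\s}N$,
\item[(c)] $a<N/p'$ \ ($\le$ when $p=q'=1$),
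\item[(d)] $b<N/q$ \ ($\le$ when $p=q'=1$),
\item[(e)] $\frac1q\ge\frac1p-\frac{2\s}{D_*}$ \ ($>$ when $p=1$ or $q=\infty$).
\end{itemize}
\end{cor}

For $d=1$ we have $D_*=1$, and we recover \cite[Theorem 2.15]{NS}. In general, (e) can be written as
$a+b\ge(N-D_*)(\frac1q-\frac1p)$. If $k>0$ and $R$ spans $\R^d$, then $D_*<N$, so for $p<q$ the assumption
$a+b\ge0$ of \cite{GIT} is not necessary. We also see that the unweighted Hardy-Littlewood-Sobolev
inequality holds exactly when $D_*\le N$. This allows some multiplicities of mixed sign.

\subsection{General weights}
In this subsection $1<p,q<\infty$. The weights are measurable functions with $0<u\le\infty$ and
$0\le v<\infty$, and the measures
$$
d\mu=u^{-p'}dw,\qquad d\nu=v^q\,dw
$$
are locally finite. We write $\mu_g(F)=\mu(gF)$.

\begin{thm}\label{thm:Ainf}
Let $p\le q$, and assume that the Lebesgue densities of $\mu$ and $\nu$ are $A_\infty$ weights. Then
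\eqref{main} holds if and only if
\begin{equation}\label{Apq}
\sup_{g\in G,\ x\in\R^d,\ r>0}\phi_g(x,r)\,\mu_g(B(x,r))^{1/p'}\nu(B(x,r))^{1/q}<\infty .
\end{equation}
\end{thm}

For the Euclidean potential, conditions of this type go back to \cite{MW,SWh,P}.

To treat arbitrary weights we use the $3^d$ dyadic grids $\{2^j([0,1)^d+m+(-1)^j\tau):j\in\mathbb Z,\,m\in\mathbb Z^d\}$,
$\tau\in\{0,\frac13,\frac23\}^d$. For a cube $Q$ with center $x$ and side $r$, let $\phi_g(Q)=\phi_g(x,r)$.
The \emph{dual} of a condition is obtained by replacing $(\mu_g,\nu,p,q)$ with $(\nu,\mu_g,q',p')$.

\begin{thm}\label{thm:gen}
Assume that $k>0$, or $d=1$, or at least one of $u,v$ is $G$-invariant. Then \eqref{main} holds if and only
if, for every $g\in G$, the following condition and its dual are satisfied.
\begin{itemize}
\item[(I)] If $p<q$: uniformly in $x$ and $r$,
$$
\mu_g(B(x,r))^{1/p'}\big\|\Phi_g(x,r+|x-\cdot|)\big\|_{L^q(\nu)}\lesssim1 .
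$$
\item[(II)] If $p=q$: uniformly in all cubes $Q$,
$$
\int_Q\Big(\int_Q\Phi_g(x,|x-y|)\,d\mu_g(y)\Big)^pd\nu(x)\lesssim\mu_g(Q).
$$
\item[(III)] If $q<p$: for each of the above grids, $\mathcal W^{1/p'}\in L^s(\nu)$, where $\frac1s=\frac1q-\frac1p$,
$$
\mathcal W=\sum_Q\phi_g(Q)\mu_g(Q)\Big(\frac1{\mu_g(Q)}\sum_{Q'\subset Q}\phi_g(Q')\mu_g(Q')\nu(Q')\Big)^{p'-1}\chi_Q,
$$
and cubes with $\mu_g(Q)=0$ are omitted.
\end{itemize}
Without the assumption in the first sentence, these conditions are still sufficient.
\end{thm}

The proof shows that under this assumption, for all $1\le p,q\le\infty$, \eqref{main} is equivalent to the
same estimate for the positive kernel $\widetilde K$. When an exponent equals $1$ or $\infty$, the norm of a
positive operator is given by an explicit formula, so these cases are covered as well. Local finiteness
is no real restriction here, because $\widetilde K(x,y)\gtrsim(|x|+|y|)^{2\s-N}$.
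If $u$ is invariant, the necessity is proved with invariant test functions. Thus Theorem \ref{thm:gen}
also solves the two-weight problem for the modified Hankel potentials of all orders $\lambda>-1$.

\begin{propo}\label{pro:fail}
Let $d\ge3$, $R=\{\pm e_1\}$, $-1/2<k<0$ and $\s\le d/2-1$. Then $K^\s$ changes sign. For any $1<p,q<\infty$
there are weights that satisfy \eqref{main} but not the conditions of Theorem \ref{thm:gen}.
\end{propo}

\section{Estimates of the potential kernels}\label{sec:esti}

\subsection{Monomials and walks}
A point is \emph{regular} if it lies in no member of $\F^*$. A point of $L\in\F$ is \emph{generic} in $L$ if
every member of $\F$ containing it contains $L$. Fix $C_0\ge1$ such that
$\delta_{M_1\cap\dots\cap M_j}\le C_0\max_i\delta_{M_i}$ for all $M_i\in\F$. For $s>0$ let
$$
L(x,s)=\bigcap\{M\in\F:\delta_M(x)\le s\}.
$$
This subspace decreases with $s$, so it changes at most $d$ times. It equals $\{0\}$ for $s\ge|x|$, and
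$\delta_{L(x,s)}(x)\le C_0s$.

A \emph{monomial} and its \emph{order} at $L\in\F$ are
$$
\Pi(x,r)=\prod_{M\in\F}(\delta_M(x)+r)^{\gamma_M},\qquad \ord_L\Pi=\sum_{M\supset L}\gamma_M .
$$
We will use without comment that
$$
\Pi(x,r)\lesssim(1+|x-y|/r)^C(r/s+s/r)^C\,\Pi(y,s).
$$
The inclusion $L(x,s)\subset M$ holds for $s\ge\delta_M(x)$ and fails for $s<\delta_M(x)/C_0$. Treating each
factor separately, we get
\begin{equation}\label{ratio}
\frac{\Pi(x,r_2)}{\Pi(x,r_1)}\simeq\exp\int_{r_1}^{r_2}\ord_{L(x,s)}\Pi\,\frac{ds}s,\qquad 0<r_1<r_2 .
\end{equation}
Moreover, $\Pi(x,r)\simeq r^{\ord_{\{0\}}\Pi}$ for $r\ge|x|$. If $z$ is a fixed generic point of $L$, then
$\Pi(z,r)\simeq r^{\ord_L\Pi}$ for $r\le1$.

To a \emph{power weight} $\omega=\prod_{M\in\F^*}\delta_M^{\gamma_M}$ we attach the monomial $\omega(x,r)$ with
the same exponents and with $\gamma_{\R^d}=0$. For it, \eqref{ratio} also holds with $r_1=0$ and $x$ regular.

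\begin{lem}\label{lem:vol}
A power weight $\omega$ is locally integrable if and only if $\ord_L\omega+\codim L>0$ for all $L\in\F^*$.
In that case $\omega\in A_\infty$ and $\int_{B(x,r)}\omega\,dy\simeq r^d\omega(x,r)$. It is locally bounded if and
only if all its orders are non-negative, and then $\omega(x)\lesssim\omega(x,r)$.
\end{lem}

\begin{proof}
Near a generic point of $L$, the weight is comparable to a function of the normal variable that is
homogeneous of degree $\ord_L\omega$. This gives both necessity statements. The last bound follows from
\eqref{ratio}.

A fixed proportion of $B(x,r)$ has distance $\gtrsim r$ from the members of $\F^*$, and there
$\omega\simeq\omega(x,r)$. This gives the lower bound for the integral. For a regular $y\in B(x,r)$, let
$\R^d=L_0\supset\dots\supset L_m$ be the values of $L(y,s)$ for $s<r$, with $L_j$ taken on $[t_j,t_{j+1})$
and $t_{m+1}=r$. By \eqref{ratio},
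$$
\omega(y)\simeq\omega(x,r)\prod_{j=1}^m(t_j/t_{j+1})^{\ord_{L_j}\omega}.
$$
Since $\delta_{L_j}(y)\le C_0t_j$, the points $y$ with a given flag and given dyadic sizes of the $t_j$ form a
set of measure $\lesssim r^d\prod_j(t_j/t_{j+1})^{\codim L_j}$. Summing geometric series gives the upper
bound. The same estimate for $\omega^{1+\e}$, with $\e$ small, is a reverse H\"older inequality. Hence $\omega\in A_\infty$.
\end{proof}

In particular, $k$ is admissible if and only if $n(L)>0$ for all $L\in\F^*$. Then $w\in A_\infty$,
$w(B(x,r))\simeq V(x,r)$, and $V$ is a monomial of order $D(L)$ at $L$. We write
$$
\Ga_r(x,y)=V(x,r)^{-1}\exp\big(-c\,\delta(x,y)^2/r^2\big),
$$
where $c$ may change from line to line. Here $V(x,r)$ can be replaced by $V(y,r)$, and
$\int\Ga_r(x,y)\,dw(y)\lesssim1$ with uniformly small tails.

Each group $G_L$ is generated by the reflections it contains \cite[Section 1.12]{H}, and
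$|x-gx|\simeq\delta_{\Fix g}(x)$. Hence $\theta_g$ is comparable to a monomial whose order at $L$ is $0$ if
$g\in G_L$ and $2$ otherwise. It follows that
\begin{equation}\label{Lam}
\text{$\Lambda_g$ is comparable to a finite maximum of monomials, whose least order at $L$ is $2\ell(L,g)$.}
\end{equation}
Also $\Lambda_g\le1=\Lambda_{\id}$, and $\Lambda_g$ is non-decreasing in $r$. We have
$\phi_g(x,r)\lesssim\Phi_g(x,r)\simeq\Phi_g(x,2r)$, and $\Phi_g(x,r)\simeq\Phi_g(y,r)$ when $|x-y|\le r$.

A path from $g$ to $\id$ inside $G_{\Fix g}$ shows that $\theta_g^{|G|}\lesssim\Lambda_g$. Among $|G|^2$ elements
of a walk, some element $g_j$ occurs at least $|G|$ times; take the first such $j$. Since
$\theta_{g_0}\cdots\theta_{g_{j-1}}\Lambda_{g_j}\le\Lambda_{g_0}$, we obtain
\begin{equation}\label{long}
\prod_{j<|G|^2}\theta_{g_j}\lesssim\Lambda_{g_0}\qquad\text{for every walk of length at least $|G|^2$.}
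\end{equation}

\subsection{The heat kernel}
We recall some facts from \cite[Section 2]{Ro}. A complex multiplicity is \emph{non-singular} if the constants
are the only polynomials annihilated by all $T_\xi$. Such multiplicities form an open set containing all $k\ge0$.
On this set $E_k(x,y)$ exists and is holomorphic in $(k,x,y)$ \cite{O}. It is symmetric, and
$E_k(gx,gy)=E_k(x,y)$, $E_k(\lambda x,y)=E_k(x,\lambda y)$. For $k\ge0$ it is positive on $\R^d\times\R^d$, and
\begin{gather}
(f(T)f)(0)=c_k^{-1}\int(e^{-\Delta_k/2}f)^2e^{-|x|^2/2}dw(x)\qquad\text{for polynomials $f$},\label{Mac}\\
\int E_k(x,z)E_k(x,\zeta)e^{-|x|^2/2}dw(x)=c_k\,e^{(z\cdot z+\zeta\cdot\zeta)/2}E_k(z,\zeta),\qquad z,\zeta\in\C^d.\label{Gau}
\end{gather}

\begin{lem}\label{lem:cont}
Every admissible $k$ is non-singular and satisfies \eqref{Gau}.
\end{lem}

\begin{proof}
Allow $k$ to have zeros. By Lemma \ref{lem:vol} the admissible multiplicities form an open convex set
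containing all $k\ge0$. Both sides of \eqref{Mac} are real analytic on this set, so \eqref{Mac} holds there
(cf.\ \cite{ES}). If a real homogeneous polynomial $f$ of positive degree is annihilated by all $T_\xi$,
then \eqref{Mac} gives $f=0$. So $k$ is non-singular. Next, the defining equations give
\begin{equation}\label{ode}
\frac d{ds}E_k(sx,y)=(x\cdot y)E_k(sx,y)-\frac1s\sum_{\a\in R_+}k(\a)\big[E_k(sx,y)-E_k(sx,s_\a y)\big].
\end{equation}
Gronwall's inequality for the vector $(E_k(sx,gy))_{g\in G}$, with $|x|=|y|=1$ and $s\ge1$, shows that
$|E_k(x,y)|\lesssim e^{2|x||y|}$ on $\C^d\times\C^d$, locally uniformly in non-singular $k$. Hence \eqref{Gau}
also extends by analyticity.
\end{proof}

After rescaling, \eqref{Gau} yields, for $z,\zeta\in\C^d$,
\begin{gather}
W_t(z,\bar\zeta)=c_k^{-2}\int e^{-t|\xi|^2}E_k(iz,\xi)\overline{E_k(i\zeta,\xi)}\,dw(\xi),\label{pd}\\
\int W_t(z,y)W_s(y,\zeta)\,dw(y)=W_{t+s}(z,\zeta),\qquad\int W_t(z,y)\,dw(y)=1.\label{semi}
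\end{gather}
By \eqref{pd}, $W_t$ is a positive definite kernel, $W_t(z,\bar z)$ decreases with $t$, and
$\partial_tW_t=\Delta_kW_t$. From \eqref{ode} we get the identity used in \cite{DH},
\begin{equation}\label{rec}
\frac{(x-y)\cdot(x-y)}{4t}\,W_t(x,y)=\Big(t\partial_t+\frac d2\Big)W_t(x,y)+\sum_{\a\in R_+}k(\a)W_t(x,s_\a y).
\end{equation}

\begin{lem}\label{lem:diag}
If $x\in\R^d$, $z\in\C^d$ and $|z-x|\le\sqrt{2t}$, then $W_t(z,\bar z)\lesssim V(x,\sqrt t)^{-1}$.
\end{lem}

\begin{proof}
By homogeneity we may take $t=1/2$. Put $\Theta(z)=W_{1/2}(z,\bar z)$. This function is $G$-invariant, and
$|W_{1/2}(z,\bar\zeta)|^2\le\Theta(z)\Theta(\zeta)$.

For some $0\le j\le d$, the subspace $L(x,s)$ equals a fixed $L$ for $(10C_0)^j\le s\le(10C_0)^{j+1}$.
Let $\rho=C_0(10C_0)^j\simeq1$ and let $x_0$ be the projection of $x$ onto $L$. Then $|x-x_0|\le\rho$, and
$|\a\cdot x_0|\ge9\rho$ for all roots not orthogonal to $L$. For $z=x_0+s\xi$ with $\xi\in\C^d$,
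$|\xi|\le\rho$, $1\le s\le2$, the equations for $E_k$ give
$$
\frac d{ds}\Theta(z)=2\operatorname{Re}\Big[\xi\cdot(\bar z-z)\Theta(z)
-\sum_{\a\in R_+,\ \a\cdot\xi\ne0}k(\a)\frac{\a\cdot\xi}{\a\cdot z}\big(\Theta(z)-W_{1/2}(s_\a z,\bar z)\big)\Big].
$$
Here $|\a\cdot\xi|\le|\a\cdot z|$ for all $\a$, so the right-hand side is $O(\Theta(z))$. Therefore
$\Theta(x_0+2\xi)\lesssim\Theta(x_0+\xi)$.

Let $\mathcal M=\Theta(z_1)$ be the maximum of $\Theta$ on the complex ball $|z-x_0|\le\rho$. The function
$f(\eta)=\mathcal M^{-1}W_{1/2}(x_0+\rho\eta,\bar z_1)$ is holomorphic and uniformly bounded for $|\eta|<2$, and
$\max_{|\eta|\le1}|f|=1$. By Montel's theorem such functions form a compact family. None of them vanishes
identically on the real unit ball. Hence
$$
\int_{\eta\in\R^d,\ |\eta|\le1}|f(\eta)|^2\prod_{\a\in R_+,\ \a\perp L}|\a\cdot\eta|^{2k(\a)}\,d\eta\gtrsim1 .
$$
On this ball $w(x_0+\rho\eta)$ is comparable to $V(x,1)$ times the last product. So by \eqref{semi}
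$$
\mathcal M^2V(x,1)\lesssim\int|W_{1/2}(y,\bar z_1)|^2dw(y)=W_1(z_1,\bar z_1)\le\mathcal M .
$$
Thus $\Theta\lesssim1/V(x,1)$ on the ball $|z-x_0|\le2\rho$, which contains the ball $|z-x|\le1$.
\end{proof}

Let $W^G_t(x,y)=\sum_gW_t(x,gy)$.

\begin{lem}\label{lem:heat}
There is $\e_1>0$ such that, for $x,y\in\R^d$ and $t=r^2$,
\begin{itemize}
\item[(a)] $|W_t(x,y)|\lesssim\Ga_r(x,y)$,
\item[(b)] $|\nabla_yW_t(x,y)|\lesssim r^{-1}(V(x,r)V(y,r))^{-1/2}$,
\item[(c)] $W_t^G(x,y)\ge0$,
\item[(d)] $W_t(x,y)\gtrsim V(x,r)^{-1}$ and $W^G_t(x,y)\gtrsim V(x,r)^{-1}$ if $|x-y|\le\e_1r$.
\end{itemize}
\end{lem}

\begin{proof}
Lemma \ref{lem:diag} and positive definiteness give
$|W_t(x,\zeta)|\lesssim(V(x,r)V(y,r))^{-1/2}$ for complex $\zeta$ with $|\zeta-y|\le r$. This implies (b), by
Cauchy's estimates, and (a) for $r\ge\delta=\delta(x,y)$. By \eqref{rec}, the Euclidean norm $Y(t)$ of the
vector $(W_t(x,gy))_g$ satisfies $t(Y^2)'\ge(\delta^2/2t-2C)Y^2$. So $t^Ce^{\delta^2/4t}Y(t)$ is
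non-decreasing. Comparing $t<\delta^2$ with $\delta^2$ gives (a) for $r<\delta$.

For (c), let $f\ge0$ be continuous, $G$-invariant and compactly supported, and put
$U(t,x)=\int W_t(x,y)f(y)\,dw(y)$. By (a) and \eqref{semi}, $U(t,\cdot)\to f$ uniformly as $t\to0$, and
$U\to0$ as $|x|\to\infty$, uniformly for bounded $t$. If $U$ takes a negative value, then $e^{-t}U$ has a
negative minimum over some strip $[0,t_1]\times\R^d$, at a point $(t_0,x_0)$ with $t_0>0$. There
$\partial_tU<0$, $\nabla U=0$, and the Hessian $\mathcal H$ is non-negative. Since $U$ is invariant, at this point
$$
\Delta_kU=\operatorname{tr}(\mathcal HA),\qquad A=\mathrm{Id}+2\sum_{\a\in R_+,\ \a\cdot x_0=0}k(\a)\,\a\otimes\a .
$$
Let $R'$ be an irreducible component of the root system $R\cap x_0^\perp$. By Schur's lemma $A$ is scalar on
the span of $R'$, and its trace there is $n(R'^\perp)>0$. On $(R\cap x_0^\perp)^\perp$ it is the identity.
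So $A$ is positive definite and $\Delta_kU\ge0$, a contradiction. Thus $U\ge0$, which proves (c).

For (d), note that $\int W^G_{t/2}(x,y)\,dw(y)=|G|$. By (a), at least half of this integral comes from
the set $\delta(x,y)\le Cr$. By the Schwarz inequality,
$W_t^G(x,x)=|G|^{-1}\int W^G_{t/2}(x,y)^2dw(y)\gtrsim V(x,r)^{-1}$. Also $W_t(x,x)\ge W^G_t(x,x)/|G|$, by
positive definiteness. Now apply (b).
\end{proof}

\subsection{Upper bounds and an expansion}
For $\tau\in C_c^\infty(1,2)$ put
$$
P_r[\tau](x,y)=\int W_{r^2t}(x,y)\tau(t)\frac{dt}t .
$$
Fix $0\le\psi\in C_c^\infty(1,2)$ with $\int\psi(t)t^{-\s-1}dt=2/\Gamma(\s)$, and let $P_{r,m}=P_r[t^m\psi]$. Then
\begin{equation}\label{KP}
K^\s(x,y)=\int_0^\infty r^{2\s}P_{r,0}(x,y)\frac{dr}r .
\end{equation}
Integrating \eqref{rec} by parts, we get
\begin{equation}\label{recP}
\frac{(x-y)\cdot(x-y)}{4r^2}P_r[\tau](x,y)
=P_r\big[(\tfrac d2-t\partial_t)(t\tau)\big](x,y)+\sum_{\a\in R_+}k(\a)P_r[t\tau](x,s_\a y).
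\end{equation}

\begin{lem}\label{lem:up}
Fix $\tau$, and let $x,z\in\R^d$.
\begin{itemize}
\item[(a)] $|P_r[\tau](x,y)|\lesssim(1+|x-y|/r)^{-2}\Ga_r(x,y)$ for $y\in\R^d$.
\item[(b)] $|P_r[\tau](x,gy)|\lesssim\Lambda_g(x,r)\Ga_r(x,y)$ if $y\in\R^d$ and $|x-y|=\delta(x,y)$.
\item[(c)] $|P_r[\tau](x,gy)|\lesssim\Lambda_g(z,r)/V(z,r)$ if $y\in\C^d$ and $|x-z|,|y-z|\le r$.
\end{itemize}
\end{lem}

\begin{proof}
Let $|\operatorname{Im}y|\le r$. We claim that for each $m$
$$
|P_r[\tau](x,gy)|\lesssim\max_\pi\prod_{j<m}\Big(1+\frac{|x-g_jy|}r\Big)^{-2}\ \max_{h\in G,\ 1\le t\le2}|W_{r^2t}(x,hy)|,
$$
where $\pi$ runs over the walks of length $m$ starting at $g$. This follows by induction on $m$. If
$|x-gy|\le2r$, we repeat $g$ at the beginning of the walk. Otherwise
$|(x-gy)\cdot(x-gy)|\ge|x-gy|^2/2$, and we use \eqref{recP}.

The case $m=1$ and Lemma \ref{lem:heat} (a) give (a). For $m=|G|^2$ we use \eqref{long} and the inequality
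$1+|x-hx|/r\le(1+|x-hy|/r)(1+|x-y|/r)$. They bound the first maximum by $(1+|x-y|/r)^C\Lambda_g(x,r)$.
Now (b) follows from Lemma \ref{lem:heat} (a), and (c) from Lemma \ref{lem:diag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ker}]
Let $|x-y|=\delta(x,y)$. By \eqref{KP} and Lemma \ref{lem:up} (b),
$$
|K^\s(x,gy)|\lesssim\int_0^\infty\phi_g(x,r)e^{-c|x-y|^2/r^2}\frac{dr}r\lesssim\Phi_g(x,|x-y|)\le\widetilde K(x,gy).
$$
This is (i). Since $\Lambda_g\le1$, we have $\widetilde K(x,y)\lesssim\Phi_{\id}(x,\delta(x,y))$. By Lemma \ref{lem:heat}
(c) and (d), $\sum_gK^\s(x,gy)\gtrsim\Phi_{\id}(x,\delta(x,y))$. This proves (ii).

Let $k>0$, so that $W_t>0$; in this case (iii) also follows from \cite{DH}. By \eqref{rec} the functions
$Y_g(s)=s^{-d/2}W_{1/(2s)}(x,gy)$ satisfy
$$
Y_g'+\tfrac12|x-gy|^2Y_g=s^{-1}\sum_{\a\in R_+}k(\a)Y_{s_\a g}.
$$
Hence $Y_g(s)\gtrsim(1+s|x-gy|^2)^{-1}\min_{[s/2,s]}Y_{s_\a g}$ for every $\a$. Iterating along a path from $g$ to
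$\id$ and using Lemma \ref{lem:heat} (d), we get $W_{r^2}(x,gy)\gtrsim\Lambda_g(x,r)/V(x,r)$ for $|x-y|\le\e_1r$.
Thus $K^\s(x,gy)\gtrsim\Phi_g(x,|x-y|)$ for all $x,y,g$, which is (iii).

Finally, let $d=1$ and $k>-1/2$. Then $N=2k+1$ and
\begin{equation}\label{1F1}
E_k(x,y)=e^{xy}\,{}_1F_1(k;N;-2xy),
\end{equation}
see \cite{Ro} and continue analytically in $k$. The Taylor coefficients of $E_k$ in $xy$ are positive. So for
$xy\ge0$ we have $2K^\s(x,y)\ge K^\s(x,y)+K^\s(x,-y)$, and (iii) follows from (i) and (ii).
For $xy<0$ put $\beta=N/2-\s$ and $\zeta=4|xy|/(x-y)^2\in(0,1)$. Termwise integration and Euler's formula give
$$
K^\s(x,y)=c\,|x-y|^{-2\beta}{}_2F_1(\beta,k;N;\zeta)
=c'|x-y|^{-2\beta}\int_0^1t^{\beta-1}(1-t)^{N-\beta-1}(1-\zeta t)^{-k}dt
$$
with $c,c'>0$. The factor $(1-\zeta t)^{-k}$ lies between $1$ and $(1-t)^{-k}$, and $N-\beta-k=\s+1/2>0$.
Hence $K^\s(x,y)\simeq(|x|+|y|)^{2\s-N}$. The same holds for $\widetilde K(x,y)$, because
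$\Phi_{-\id}(x,r)\simeq(|x|+r)^{2\s-N}$.
\end{proof}

By Lemma \ref{lem:heat} (a), $K^\s$ is continuous on $\{\delta>0\}$. It is symmetric and homogeneous, and
$K^\s(0,y)=c|y|^{2\s-N}$. So for some $0<\e_0\le1/2$
\begin{equation}\label{far}
K^\s(x,y)\simeq(|x|+|y|)^{2\s-N}\qquad\text{if $|x|\le\e_0|y|$ or $|y|\le\e_0|x|$.}
\end{equation}

The remaining results of this section rest on the following expansion.

\begin{lem}\label{lem:exp}
Let $z\in L\in\F$, and let $S>0$ be such that $|z-hz|\ge S$ for all $h\notin G_L$. Assume that
$r,|x-z|,|y-z|\le\rho\le S/4$. Then
\begin{equation}\label{exp1}
P_{r,0}(x,gy)=\sum_\pi\varkappa_\pi(z)r^{2m}P_{r,m}(x,g_my)+O\Big(\frac\rho S\Lambda_g(z,r)\Ga_r(x,y)\Big),
\end{equation}
where $\pi=(g_0,\dots,g_m)$ runs over the paths from $g$ whose last element, and no other, lies in $G_L$.
With $\ell=\ell(L,g)$, we also have
\begin{equation}\label{exp2}
P_{r,0}(x,gy)=r^{2\ell}\sum_{\pi:\,m=\ell}\varkappa_\pi(z)P_{r,\ell}(x,g_\ell y)
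+O\Big(\frac\rho S\Big(\frac rS\Big)^{2\ell}\Lambda_g(z,S)\Ga_r(x,y)\Big).
\end{equation}
\end{lem}

\begin{proof}
Starting from $P_{r,0}(x,gy)$, apply \eqref{recP} to every term $P_r[\tau](x,hy)$ with $h\notin G_L$, and stop
after $|G|^2+1$ steps. We obtain a sum over the walks from $g$ such that $g_j\notin G_L$ for $j<m$, and either
$g_m\in G_L$ or $m=|G|^2+1$. The term of a walk is a constant times
$$
P_r[\tau](x,g_my)\prod_{j<m}\frac{4r^2}{|x-g_jy|^2}.
$$
For a path, the constant is $\prod_jk(\a_j)$ and $\tau=t^m\psi$. Each $P_r[\tau]$ is $O(\Ga_r(x,y))$. For
$h\notin G_L$,
$$
\frac{r^2}{|x-hy|^2}=\frac{r^2}{|z-hz|^2}\Big(1+O\Big(\frac\rho S\Big)\Big)
\simeq\theta_h(z,r)\simeq\Big(\frac rS\Big)^2\theta_h(z,S),
$$
while $\Lambda_h(z,\cdot)=1$ for $h\in G_L$. So the paths give the sum in \eqref{exp1}, up to the stated error.
Any other walk gives $O((r/S)^2\Lambda_g(z,r)\Ga_r(x,y))$. This is seen by erasing a loop if $g_m\in G_L$, and
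from \eqref{long} otherwise. This proves \eqref{exp1}. The last display also shows that
\begin{equation}\label{kap}
r^{2m}|\varkappa_\pi(z)|\lesssim(r/S)^{2m}\Lambda_g(z,S),\qquad\Lambda_g(z,r)\lesssim(r/S)^{2\ell}\Lambda_g(z,S),
\end{equation}
and \eqref{exp2} follows.
\end{proof}

\subsection{Lower bounds and resonance}
The next lemma takes the place of a pointwise lower bound for $K^\s$.

\begin{lem}\label{lem:test}
There is $\eta_0>0$ with the following property. Let $g\in G$, $B=B(x_0,r_0)$, and let $F\subset B$ be
measurable with $|B\setminus F|\le\eta_0|B|$. Then there is a real function $\varphi$ with $|\varphi|\le\chi_F$ and
$$
\Big|\iint K^\s(x,gy)\varphi(x)\varphi(y)\,dw(x)\,dw(y)\Big|\gtrsim\phi_g(x_0,r_0)V(x_0,r_0)^2 .
$$
\end{lem}

\begin{proof}
Choose $z$ and $S\simeq r_0$ such that $B(z,S)\subset B$ and $z$ has distance at least $2S$ from the mirrors.
Then $|z-hz|\ge S$ for $h\ne\id$. On $B(z,S)$ we have $w\simeq w(z)$ and $|\nabla\log w|\lesssim1/S$. Let
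$\lambda\ge2$ and $0<\eta\le1/(4\lambda)$ be chosen later; until then the implicit constants do not depend on them. Put
$$
\e=\eta S,\qquad B'=B(z,\e),\qquad\mathcal N=\phi_g(z,\e)V(z,\e)^2 .
$$
Fix a positive integer $J$, depending only on the parameters, such that
$\phi_g(z,r)\lesssim(r/\e)^{J-1}\phi_g(z,\e)$ for $r\ge\e$.

\emph{The test function.} Fix a non-zero real smooth function $\zeta$, supported in the unit ball and orthogonal
in $L^2(dy)$ to the polynomials of degree less than $J$. Let $\zeta_0(y)=\zeta((y-z)/\e)$. Suppose that
$|B'\setminus F|\le\eta'|B'|$ with $\eta'$ small. The Gram matrices of these polynomials on $B'$ and on
$B'\cap F$ are then close. So there is a polynomial $\mathsf p$ of degree less than $J$, with
$|\mathsf p|\lesssim\eta'$ on $B'$, such that $\zeta_1=\chi_{B'\cap F}(\zeta_0-\mathsf p)$ has the same orthogonality
property. Put $\varphi_i=\zeta_i\,w(z)/w$ for $i=0,1$. These functions are uniformly bounded, $\varphi_0$ has
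Lipschitz constant $O(1/\e)$, and
$$
\|\varphi_0\|_2^2\simeq V(z,\e),\qquad\|\varphi_1-\varphi_0\|_1\lesssim\eta'V(z,\e).
$$

For $m\le|G|$ let $q_m(r)=\iint P_{r,m}(x,y)\varphi_1(x)\varphi_1(y)\,dw\,dw$. By \eqref{pd}, $q_m\ge0$. By
\eqref{semi} and Lemma \ref{lem:up} (a),
$$
\int P_{r,m}(x,y)\varphi_0(y)\,dw(y)=\varphi_0(x)\int t^{m-1}\psi(t)\,dt+O(r/\e).
$$
Hence $q_m(r)\ge(c-Cr/\e-C\eta')V(z,\e)$. We now fix $\eta'$ so small that $q_m(r)\gtrsim V(z,\e)$ for
$r\le c'\e$, with a fixed $c'\in(0,1)$.

\emph{Small scales.} Insert \eqref{KP} in the double integral, with $\varphi=\varphi_1$. For $r\le\lambda\e$ use
\eqref{exp1} with $L=\R^d$ and $\rho=\lambda\e$. The error contributes at most $C_\lambda\eta\mathcal N$. The main
part is
$$
\sum_\pi\varkappa_\pi(z)\int_0^{\lambda\e}r^{2\s+2m}q_m(r)\frac{dr}r .
$$
Conjugate reflections have the same multiplicity, so the map $s_\a\mapsto\operatorname{sgn}k(\a)$ respects the
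Coxeter relations and extends to a character of $G$. All our paths go from $g$ to $\id$. Therefore all
$\varkappa_\pi(z)$ have the same sign, namely the value of this character at $g$. Since
$\sum_\pi|\varkappa_\pi(z)|\e^{2m}\simeq\Lambda_g(z,\e)$, the main part has modulus $\gtrsim\mathcal N$.

\emph{Large scales.} For $r>\lambda\e$, subtract from $P_{r,0}(x,gy)$ its Taylor polynomial in $y$ of degree
$J-1$ at $z$. This does not change the integral. By Lemma \ref{lem:up} (c) and Cauchy's estimates, these scales
contribute
$$
O\Big(V(z,\e)^2\int_{\lambda\e}^\infty(\e/r)^J\phi_g(z,r)\frac{dr}r\Big)=O(\mathcal N/\lambda).
$$

We fix $\lambda$ large, then $\eta$ small, and finally $\eta_0$ so small that $|B'\setminus F|\le\eta'|B'|$. Then
$\mathcal N\simeq\phi_g(x_0,r_0)V(x_0,r_0)^2$, and a constant multiple of $\varphi_1$ has the required properties.
\end{proof}

\begin{lem}\label{lem:nonres}
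Let $\ell=\ell(L,g)$ and $D=D(L)$, and assume that $2\s+2\ell\le D$. Fix a generic $z\in L$ with
$\varkappa_{L,g}(z)\ne0$. Then, if $\rho=|x-z|$ is small and positive,
$$
\min\big(|K^\s(x,gz)|,|K^\s(z,gx)|\big)\gtrsim\Upsilon(\rho):=\int_\rho^1r^{2\s+2\ell-D}\frac{dr}r .
$$
\end{lem}

\begin{proof}
The stabilizer of $z$ is $G_L$. So Lemma \ref{lem:exp} applies with some $S\le1$, and $\delta(x,z)=\rho$ for small
$\rho$. The scales $r>S/4$ contribute $O(1)$ to \eqref{KP}. For $r\le S/4$ we have $V(z,r)\simeq r^D$. Since
$g_\ell z=z$, \eqref{exp2} shows that both $P_{r,0}(x,gz)$ and $P_{r,0}(z,gx)$ are of the form
$$
r^{2\ell}\Big[\varkappa_{L,g}(z)P_{r,\ell}(x,z)+O\big((r+\rho)r^{-D}e^{-c\rho^2/r^2}\big)\Big].
$$
By Lemma \ref{lem:up} (a),
$$
|G_L|\,P_{r,\ell}(x,z)=\sum_{h\in G}P_{r,\ell}(x,hz)+O\big(r^{2-D}e^{-c\rho^2/r^2}\big).
$$
By Lemma \ref{lem:heat} the last sum is non-negative, and it is $\gtrsim r^{-D}$ for $r\ge\rho/\e_1$. So it
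contributes $\gtrsim\Upsilon(\rho)$ in modulus to \eqref{KP}. All the errors contribute $o(\Upsilon(\rho))$, as
$\Upsilon(\rho)\to\infty$.
\end{proof}

\begin{lem}\label{lem:res}
Let $|x-y|=\delta(x,y)$, and let $\xi\in\{x,y\}$ be regular. Let $r_-<r_+$ be the endpoints of a maximal interval on
which $L(\xi,\cdot)$ equals $L$. If $(L,g)$ is resonant and $\ell=\ell(L,g)$, then for $r_-<r<r_+$
$$
|P_{r,0}(x,gy)|\lesssim\Big[\Big(\frac r{r_+}\Big)^{1/2}+\Big(\frac{r_-}r\Big)^{1/2}\Big]
\Big(\frac r{r_+}\Big)^{2\ell}\Lambda_g(\xi,r_+)\Ga_r(x,y).
$$
\end{lem}

\begin{proof}
Here $L\ne\{0\}$, so $r_+<\infty$. Without the bracket, the bound follows from Lemma \ref{lem:up} (b),
\eqref{ratio} and \eqref{Lam}. So we may assume that $r/r_+$ is small. Because of the Gaussian factor, we may
also assume that $|x-y|\le\sqrt{rr_+}$.

Let $z$ be the projection of $\xi$ onto $L$. Then $|\xi-z|\le C_0r_-$, and $\delta_{\Fix h}(\xi)\ge r_+$ for
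$h\notin G_L$. Thus \eqref{exp2} applies with $S\simeq r_+$ and $\rho\simeq\sqrt{rr_+}$, and its error term is
acceptable. Let $\xi'$ be the other point of the pair $x,y$. Then $P_{r,\ell}(x,g_\ell y)=P_{r,\ell}(\xi',h\xi)$ with
$h=g_\ell^{\pm1}\in G_L$. Since $\varkappa_{L,g}(z)=0$, we may subtract $P_{r,\ell}(\xi',z)$ from each of these terms.
As $|h\xi-z|\le C_0r_-$, the geometric mean of the bounds (a) and (b) of Lemma \ref{lem:heat} shows that the
difference is $O((r_-/r)^{1/2}\Ga_r(x,y))$. We conclude by \eqref{kap}.
\end{proof}

\section{$L^p-L^q$ estimates}\label{sec:LpLq}

\subsection{General weights}
Part (a) of the following result, with both forms of the condition, is due to Lacey, Sawyer and Uriarte-Tuero \cite{LSU}.
It extends work of Sawyer, of Gabidzashvili and Kokilashvili, and of Nazarov, Treil and Volberg.
Part (b) is due to Tanaka \cite[Theorem 1.3]{T}.

\begin{lem}[\cite{LSU,T}]\label{lem:dyad}
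Let $1<p,q<\infty$, let $\mu,\nu$ be locally finite absolutely continuous measures, and let $\lambda_Q\ge0$ be indexed
by a dyadic grid. The operator $f\mapsto\sum_Q\lambda_Q\chi_Q\int_Qf\,d\mu$ is bounded from $L^p(\mu)$ to $L^q(\nu)$ if
and only if the following condition and its dual hold.
\begin{itemize}
\item[(a)] If $p\le q$: uniformly in $Q_0$,
\begin{equation}\label{loc}
\Big\|\sum_{Q\subset Q_0}\lambda_Q\mu(Q)\chi_Q\Big\|_{L^q(\nu)}\lesssim\mu(Q_0)^{1/p}.
\end{equation}
For $p<q$ one may use instead $\mu(Q_0)^{1/p'}\|\sum_{Q\supset Q_0}\lambda_Q\chi_Q\|_{L^q(\nu)}\lesssim1$.
\item[(b)] If $q<p$: condition (III) of Theorem \ref{thm:gen} for this grid, with $\lambda_Q,\mu$ in place of
$\phi_g(Q),\mu_g$.
\end{itemize}
\end{lem}

Let $\widetilde I$ be the operator with kernel $\widetilde K$. Then
$$
\widetilde If(x)=\sum_g\int\Phi_g(x,|x-y|)f(gy)\,dw(y).
$$
So for $1<p,q<\infty$ it satisfies \eqref{main} if and only if, for each $g$, the operator with kernel
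$\Phi_g(x,|x-y|)$ is bounded from $L^p(\mu_g)$ to $L^q(\nu)$. Any two points $x,y$ lie in a cube of side
$O(|x-y|)$ from one of our $3^d$ grids. Hence, summing over the cubes of all these grids,
\begin{equation}\label{dy}
\Phi_g(x,|x-y|)\simeq\sum_Q\phi_g(Q)\chi_Q(x)\chi_Q(y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By Theorem \ref{thm:ker} (i), the estimate \eqref{main} for $\widetilde I$ implies the one for $I^\s$. If $k>0$ or
$d=1$, the converse follows from Theorem \ref{thm:ker} (iii). Otherwise, note that for $f\ge0$ part (ii) of that
theorem gives
$$
\widetilde If\lesssim I^\s\Big(\sum_gf\circ g\Big)=\sum_g(I^\s f)\circ g .
$$
We use the middle expression if $u$ is invariant, and the last one if $v$ is invariant. This gives the converse
again.

It remains to see that the stated conditions characterize the boundedness of $\widetilde I$. For (III) this is
\eqref{dy} and Lemma \ref{lem:dyad} (b). Conditions (I) and (II) are necessary, by testing on characteristic
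functions of balls and cubes. For (I) we use that $\Phi_g(z,|z-y|)\gtrsim\Phi_g(x,r+|x-z|)$ when $|y-x|\le r$.
They are sufficient by Lemma \ref{lem:dyad} (a). Indeed, (II) implies \eqref{loc} by \eqref{dy}. If $Q_0$ has center
$x$ and side $r$, then $\sum_{Q\supset Q_0}\phi_g(Q)\chi_Q\lesssim\Phi_g(x,r+|x-\cdot|)$, so (I) implies the second
form of the condition.
\end{proof}

Write $u_g(y)=u(gy)$. For any weights and any $1\le p,q\le\infty$, the estimate \eqref{main} and Lemma
\ref{lem:test} imply that
\begin{equation}\label{nec}
\phi_g(x,r)V(x,r)^2\lesssim\|u_g\chi_F\|_p\,\|\chi_F/v\|_{q'}
\end{equation}
whenever $F\subset B=B(x,r)$ and $|B\setminus F|\le\eta_0|B|$.

\begin{proof}[Proof of Theorem \ref{thm:Ainf}]
For the necessity, let $F$ be the set of points of $B$ at which
$$
u_g^{-p'}\ge\eta\,\mu_g(B)/w(B)\qquad\text{and}\qquad v^q\ge\eta\,\nu(B)/w(B).
$$
The first inequality fails on a set of $\mu_g$-measure at most $\eta\mu_g(B)$, and similarly for the second one.
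By the $A_\infty$ property, $|B\setminus F|\le\eta_0|B|$ for a small fixed $\eta$. The right-hand side of \eqref{nec} is
then $\lesssim w(B)^2\mu_g(B)^{-1/p'}\nu(B)^{-1/q}$, and \eqref{Apq} follows.

For the sufficiency we verify \eqref{loc} for $\lambda_Q=\phi_g(Q)$ and the measures $\mu_g,\nu$. The dual condition is
checked in the same way. Let $\mathcal S_0=\{Q_0\}$. Let $\mathcal S_{j+1}$ consist of the maximal dyadic subcubes $Q$
of the cubes $Q'\in\mathcal S_j$ such that $\mu_g(Q)/w(Q)>2\mu_g(Q')/w(Q')$. The union $\Omega_j$ of $\mathcal S_j$
satisfies $w(\Omega_j)\le2^{-j}w(Q_0)$. Since $w$ and $\mu_g$ are in $A_\infty$, it follows that
$\mu_g(\Omega_j)\lesssim2^{-cj}\mu_g(Q_0)$.

If $Q\subset Q'$ and the ratio of their sides is $2^{-i}$, then $\phi_g(Q)w(Q)\lesssim2^{-2\s i}\phi_g(Q')w(Q')$,
by the monotonicity of $\Lambda_g$. Grouping the cubes according to their smallest stopping ancestor, we get
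$$
\sum_{Q\subset Q_0}\phi_g(Q)\mu_g(Q)\chi_Q\lesssim\sum_{j\ge0}\ \sum_{Q\in\mathcal S_j}\phi_g(Q)\mu_g(Q)\chi_Q .
$$
By \eqref{Apq} and $p\le q$, the $L^q(\nu)$ norm of the $j$th term is at most a constant times
$$
\Big(\sum_{Q\in\mathcal S_j}\mu_g(Q)^{q/p}\Big)^{1/q}\le\mu_g(\Omega_j)^{1/p}.
$$
Summing in $j$ gives \eqref{loc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:fail}]
The heat kernel is the product of the one-dimensional Dunkl heat kernel and the Gauss kernel of $\R^{d-1}$.
By \eqref{1F1} and the asymptotics of ${}_1F_1$, the first factor at $(1,-1)$ is asymptotic to $ct^{1/2}/\Gamma(k)$ as
$t\to0$, and $\Gamma(k)<0$. Since $\s\le d/2-1$, we see that $K^\s(e_1,-e_1+se_2)\to-\infty$ as $s\to0^+$. For large $s$
this value is positive, by \eqref{far}. So $K^\s(e_1,y_0)=0$ for some $y_0$ with $\delta(e_1,y_0)>0$.

Let $\lambda_j=\lambda^{j^2}$, $j\ge1$, with $\lambda$ large. Choose balls $B_j\ni\lambda_je_1$ and $B_j'\ni\lambda_jy_0$,
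of radii at most $1$, so small that $|K^\s|\le2^{-j}\lambda_j^{2\s-N}$ on $B_j\times B_j'$. Let $\nu$ and $\mu$ be carried by
the unions of the $B_j$ and of the $B'_j$, with
$$
\nu(B_j)^{1/q}=\mu(B'_j)^{1/p'}=j\lambda_j^{N/2-\s}.
$$
By \eqref{far}, the best constant in \eqref{main} is at most
$$
\sum_jj^22^{-j}+C\sum_{i<j}ij\,(\lambda_i/\lambda_j)^{N/2-\s}<\infty .
$$
But $\widetilde K\gtrsim\lambda_j^{2\s-N}$ on $B_j\times B_j'$, so the best constant for $\widetilde I$ is $\gtrsim j^2$ for
every $j$.
\end{proof}

\subsection{Power weights}
We turn to the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
By Theorem \ref{thm:ker} and Tonelli's theorem, for fixed $\rho$,
\begin{align*}
\int_{|x|<\rho}|K^\s(x,y)|\,dw(x)
&\lesssim\int_0^\infty\frac{r^{2\s}}{V(y,r)}\,w\big(\{|x|<\rho:\delta(x,y)\le r\}\big)\frac{dr}r\\
&\lesssim(1+|y|)^{2\s-N}.
\end{align*}
So $f\in\Dom I^\s$ if $(1+|y|)^{2\s-N}f\in L^1(dw)$. The converse follows from \eqref{far}, applied at one point
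of convergence with $|x|\le\e_0$ and at one with $|x|\ge1/\e_0$. Thus the inclusion in (i) holds if and only if
$(1+|y|)^{2\s-N}/u\in L^{p'}(dw)$. By Lemma \ref{lem:vol}, this holds locally if and only if (c) is satisfied.
By homogeneity, it then holds at infinity if and only if $a(\{0\})$ is as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
The orders of $u_g$ and $v$ at $L$ are $a(gL)$ and $-b(L)$. Put
$$
\mathcal C_g(x,r)=\phi_g(x,r)V(x,r)^{1/p'+1/q}\,\frac{v(x,r)}{u_g(x,r)} .
$$
By \eqref{Lam}, $\mathcal C_g$ is comparable to a finite maximum of monomials. Their least order at $L$ is $\sE(L,g)$, and
they all have the same order at $\{0\}$. We claim that (b) and (e) together are equivalent to the boundedness of all
the $\mathcal C_g$. Indeed, if $\mathcal C_g$ is bounded, then taking $x=0$ gives (b), and taking $x$ generic in $L$
and $r\to0$ gives (e). The converse follows from \eqref{ratio}.

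\textbf{Necessity of (a)--(e).}
Condition (c) follows from part (i). By \eqref{far}, for every bounded set there is an $f$ with $uf\in L^p(dw)$ and
$I^\s f\ge1$ on this set. So $v\in L^q_{\mathrm{loc}}(dw)$, which is (d). Next, apply \eqref{nec} to the set $F$ of points
of $B(x,r)$ at distance at least $\eta r$ from all members of $\F^*$, with $\eta$ small. On $F$ we have
$u_g\simeq u_g(x,r)$ and $v\simeq v(x,r)$. Hence $\mathcal C_g\lesssim1$, which gives (b) and (e).

For (a), take a closed ball $B$ of regular points in $\{1<|x|<2\}$ and let $\lambda=2/\e_0$. Let $f_j$ be the positive
multiple of $\chi_{\lambda^{2j}B}$ with $\|uf_j\|_p=1$. By \eqref{far}, every $I^\s f_i$ is positive on every
$\lambda^{2j+1}B$. By (b), the norm $\|v\chi_{\lambda^{2j+1}B}I^\s f_j\|_q$ does not depend on $j$. Testing \eqref{main}
on $f_1+\dots+f_m$ gives $m^{1/q}\lesssim m^{1/p}$, so $p\le q$.

\textbf{Necessity of (f).}
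Suppose that the sum in (f) vanishes for a non-resonant pair $(L,g)$. Then each of its terms vanishes. With
$\ell=\ell(L,g)$ and $D=D(L)$, we have
$$
\sE(L,g)=2\s+2\ell-D+\Big(\frac1{p'}+\frac1q\Big)\dim L+\sA(gL)+\sB(L).
$$
So $2\s+2\ell\le D$, and the inequality is strict unless $(p,q)=(1,\infty)$. Take $z$ as in Lemma \ref{lem:nonres}.

Let $p=1$, so that $a(gL)=0$. Testing on small balls and using Fatou's lemma, we get
$\|vK^\s(\cdot,gy)\|_q\lesssim u_g(y)$ for all regular $y$. If $y=z+\e\eta$ with $\eta$ regular and $\e\to0$, then
$u_g(y)\simeq1$. By Fatou's lemma again, $vK^\s(\cdot,gz)\in L^q(dw)$.
If $q<\infty$, Lemma \ref{lem:nonres} shows that each small dyadic shell $|x-z|\simeq\rho$ contributes
$$
\gtrsim\rho^{q(2\s+2\ell-D)}\rho^{D-qb(L)}=\rho^{q\sE(L,g)}=1
$$
to the $q$th power of the norm. This is a contradiction. If $q=\infty$, then $b(L)=0$, so $v\simeq1$ near $z$ in an open
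cone with vertex $z$. Since $\Upsilon(\rho)\to\infty$, we again have a contradiction.

If $p>1$ and $q=\infty$, duality gives $\|K^\s(x,g\,\cdot)/u_g\|_{p'}\lesssim1/v(x)$ for regular $x$. We let $x\to z$ and
argue in the same way, using the lower bound for $|K^\s(z,g\,\cdot)|$.

\textbf{Sufficiency for $1<p\le q<\infty$.}
By (c), (d) and Lemma \ref{lem:vol}, the measures $\mu$ and $\nu$ have $A_\infty$ densities, and the expression in
\eqref{Apq} is comparable to $\mathcal C_g(x,r)$. So Theorem \ref{thm:Ainf} applies.

\textbf{Sufficiency for $p=1$ or $q=\infty$.}
Every pair of points can be written as $(x,gy)$ with $|x-y|=\delta(x,y)$. So we fix $g$ and restrict the kernel
$K^\s(x,gy)$ to such $x,y$. Let $\xi\in\{x,y\}$ be regular. The half-line splits into at most $d+1$ maximal intervals
on which $L(\xi,\cdot)$ is constant. On such an interval, with endpoints $r_\pm$ and value $L$, put
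$$
\varrho(r)=\Big(\frac r{r_+}\Big)^{\sE(L,g)}\times
\begin{cases}
(r/r_+)^{1/2}+(r_-/r)^{1/2}&\text{if $(L,g)$ is resonant},\\
1&\text{otherwise.}
\end{cases}
$$
Powers with exponent zero are read as $1$. This takes care of the interval with $r_+=\infty$, where $L=\{0\}$. Lemmas
\ref{lem:up} (b) and \ref{lem:res}, together with \eqref{ratio} and the boundedness of $\mathcal C_g$, give
\begin{equation}\label{end}
|K^\s(x,gy)|\lesssim\int_0^\infty\varrho(r)V(\xi,r)^{-1/p'-1/q}\,\frac{u_g(\xi,r)}{v(\xi,r)}\,e^{-c|x-y|^2/r^2}\frac{dr}r .
\end{equation}

Let $p=1$ and take $\xi=y$. We must show that the $L^q(dw)$ norm of $v(x)K^\s(x,gy)$ in $x$ is $O(u_g(y))$. The orders
of $u_g$ are $-\sA(gL)\le0$. So by \eqref{ratio}
$$
\varrho(r)\,u_g(y,r)\lesssim H(r)\,u_g(y),\qquad H(r):=\varrho(r)(r_-/r)^{\sA(gL)}\le2 .
$$
If $q<\infty$, Lemma \ref{lem:vol} gives $\|v\,e^{-c|\cdot-y|^2/r^2}\|_q\lesssim V(y,r)^{1/q}v(y,r)$. By \eqref{end} and
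Minkowski's inequality, the norm in question is $\lesssim u_g(y)\int_0^\infty H(r)\,dr/r$. On each interval, either
by (f) or by resonance,
$$
H(r)\lesssim(r/r_+)^c+(r_-/r)^c .
$$
So the integral is bounded uniformly in $y$.

If $p=1$ and $q=\infty$, put $\rho=|x-y|$. The orders of $v$ are $\sB(L)\ge0$, so $v(x)\lesssim v(y,\rho)$. Thus
$$
\frac{v(x)|K^\s(x,gy)|}{u_g(y)}\lesssim\int_0^\infty H(r)\frac{v(y,\rho)}{v(y,r)}\,e^{-c\rho^2/r^2}\frac{dr}r .
$$
The part $r<\rho$ is bounded, thanks to the Gaussian factor. For $r>\rho$ we have
$v(y,\rho)/v(y,r)\lesssim(\max(r_-,\rho)/r)^{\sB(L)}$. By (f) or by resonance, each interval again gives a bounded
contribution.

Finally, let $p>1$ and $q=\infty$, and take $\xi=x$. We must show that the $L^{p'}(dw)$ norm of $K^\s(x,gy)/u_g(y)$ in $y$
is $O(1/v(x))$. Now
$$
\big\|e^{-c|x-\cdot|^2/r^2}/u_g\big\|_{p'}\lesssim\frac{V(x,r)^{1/p'}}{u_g(x,r)},\qquad
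\frac{v(x)}{v(x,r)}\lesssim\Big(\frac{r_-}r\Big)^{\sB(L)} .
$$
By \eqref{end} it suffices to bound $\int_0^\infty\varrho(r)(r_-/r)^{\sB(L)}dr/r$. This is done as before, by (f) or by
resonance.
\end{proof}

\end{document}
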